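# A short direct proof of the isomorphism theorem for linear continuous logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagheri proved that complete metric structures which agree on all linear (affine) sentences have isomorphic powermeans. His proof constructs saturated powermeans and then applies the Keisler–Shelah theorem for continuous logic. We give a one-page proof that uses neither. We first pair off the maps that will represent the elements of the two powermeans. One application of the Hahn–Banach theorem then gives a charge for which this pairing is an isomorphism. The proof covers all the logics $\mathscr L^p$, uses the same charge for both structures, and does not need completeness. A short variation gives a charge defined on a full power set.

## 1. The theorem

We use the definitions of [1]. Fix $1\le p<\infty$ and a continuous signature of any cardinality. A *structure* is a nonempty metric space of diameter at most 1, with constants, operations and bounded real-valued relations that obey the concave moduli of continuity prescribed by the signature. The formulas of $\mathscr L^p$ are generated by
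$$r,\qquad d(t_1,t_2)^p,\qquad R(t_1,\dots,t_n),\qquad r\phi,\qquad \phi+\psi,\qquad \sup_x\phi,\qquad \inf_x\phi,$$
where $r\in\mathbb R$ and the $t_j$ are terms. A formula $\phi$ defines a bounded real function $\phi^M$ on each structure $M$. We write $M\equiv^p N$ if $\sigma^M=\sigma^N$ for every sentence $\sigma$. The case $p=1$ is *linear*, or *affine*, logic.

A *charge space* $(I,\mathscr A,\mu)$ consists of an algebra $\mathscr A$ of subsets of $I$ and a finitely additive probability measure $\mu$ on $\mathscr A$. If $\mathscr A=P(I)$, then $\mu$ is an *ultracharge*. Bounded measurable real functions are integrated by uniform approximation with simple functions.

A structure $M$ is *$\mathscr A$-meanable* if, for some infinite cardinal $\kappa$, it has density at most $\kappa$ and $\mathscr A$ is closed under unions of $\kappa$ sets. A map $a:I\to M$ is *measurable* if preimages of Borel sets lie in $\mathscr A$. For meanable $M$, the *powermean* $M^\mu$ consists of the classes $[a]$ of all measurable maps, modulo distance zero, with
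$$d([a],[a'])^p=\int d(a(i),a'(i))^p\,d\mu,$$
$$R([\bar a])=\int R^M(\bar a(i))\,d\mu,\qquad F([\bar a])=[F^M\circ\bar a].$$
Here $R$ is a relation symbol other than $d$, and $F$ is a function symbol. Constants count as function symbols of arity zero.

**Theorem 1.** *If $M\equiv^p N$, there is a charge space $(I,\mathscr A,\mu)$ such that $M$ and $N$ are $\mathscr A$-meanable and $M^\mu\cong N^\mu$.*

For complete $M$ and $N$, this is Bagheri's isomorphism theorem [1, Theorems 4.6 and 6.3]. It includes his refinement that one charge serves for both structures.

## 2. Previous proofs and what is new

Keisler [6], assuming GCH, and Shelah [9], in ZFC, proved that elementarily equivalent first-order structures have isomorphic ultrapowers. The same holds in continuous logic; see [3].

Bagheri's proof [1] has three stages.

1. It constructs an $\aleph_1$-saturated powermean. This uses linear compactness and types, a Łoś theorem proved by measurable selection, a Fubini theorem for charges, and a transfinite inverse limit of ultracharges.
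2. It shows that linearly equivalent saturated structures are equivalent in full continuous logic.
3. It applies the continuous Keisler–Shelah theorem and rewrites an ultrapower of a powermean as a powermean.

Ben Yaacov, Ibarlucía and Tsankov [4] provide another way to reach full continuous logic. Using their convex realization property, they show that direct integrals of affinely equivalent structures over an atomless probability space are elementarily equivalent. Passing from there to an isomorphism still calls for the Keisler–Shelah theorem. Bagheri's recent extension to affine integration logic [2, §6] builds on the affine isomorphism theorem. I know of no earlier proof that avoids Keisler–Shelah.

**What is new** is the proof in Section 3, which dispenses with all three stages. It uses no theorem of model theory, not even compactness or Łoś's theorem. Beyond elementary cardinal arithmetic, its only outside input is the following.

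> **Hahn–Banach theorem.** Let $s$ be a sublinear functional on a real vector space $W$. A linear functional on a subspace of $W$ that is bounded above by $s$ extends to a linear functional on $W$ that is bounded above by $s$.

Section 4, which is not needed for Theorem 1, adapts the argument to prove more.

**Theorem 2.** *Let $M\equiv^p N$, and let $\kappa\ge |M|,|N|$ be infinite. There is an ultracharge $\mu$ on a set of size at most $2^\kappa$ such that $M^\mu\cong N^\mu$.*

This is the "stronger variant" left unproved in the introduction of [1], with a bound that does not depend on the signature. An ultracharge version may also be reachable by combining the methods of [4] with Keisler–Shelah. The contribution here is again the direct proof.

**Credit for ideas.** Listing all maps on the index set and matching them by back-and-forth goes back to Keisler [6]. Taking the partners from an independent family of functions is from Shelah [9]. In Section 3 that family is simply the coordinates of a product, and no filter or measure has to be built alongside the matching. Working with a restricted family of maps is in the spirit of limit ultrapowers [7] and Boolean ultrapowers [8]. Obtaining a charge by extending a linear functional is the usual way to prove linear compactness [1, §3].

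## 3. Proof of Theorem 1

Fix an infinite cardinal $\kappa\ge |M|,|N|$, and put
$$\lambda=2^{2^\kappa},\qquad I=(M\times N)^\lambda .$$
For $i\in I$ and $\xi<\lambda$, write $i(\xi)=(\pi^M_\xi(i),\pi^N_\xi(i))$.

### Step 1. The algebra

Call a function $f$ on $I$ *local* if there is a set $S\subseteq\lambda$ with $|S|\le\kappa$ such that $f(i)$ depends only on $i|_S$. Any function of at most $\kappa$ local functions is local. Hence the sets with local indicator function form an algebra $\mathscr A$ closed under unions of $\kappa$ sets, and $M$ and $N$ are $\mathscr A$-meanable.

All preimages under a local function lie in $\mathscr A$. Conversely, a measurable map into $M$ or $N$ is a function of the indicators of its at most $\kappa$ fibres, so it is local. Thus the measurable maps into $M$ or $N$ are exactly the local ones. Counting the sets $S$ and the maps on $(M\times N)^S$, their number is at most
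$$\lambda^\kappa\cdot\kappa^{(\kappa^\kappa)}=\lambda .$$

### Step 2. Pair each map with an unused coordinate

Allowing repetitions, list all measurable maps $I\to M$ as $a_\alpha$ for even $\alpha<\lambda$. List all measurable maps $I\to N$ as $b_\alpha$ for odd $\alpha<\lambda$. We define the missing partners by recursion.

At stage $\alpha$, let $\mathcal F_\alpha$ consist of the map listed at $\alpha$ and all $a_\beta,b_\beta$ with $\beta<\alpha$. Together these maps depend only on a set of at most $\max(\kappa,|\alpha|)<\lambda$ coordinates. Choose $\xi(\alpha)<\lambda$ outside that set, and put
$$b_\alpha=\pi^N_{\xi(\alpha)}\quad(\alpha\text{ even}),\qquad\qquad a_\alpha=\pi^M_{\xi(\alpha)}\quad(\alpha\text{ odd}).\tag{1}$$
The new map is local, so the recursion continues.

### Step 3. An inequality

Use variables $x_\alpha$ for $\alpha<\lambda$. For a formula $\phi(x_{\alpha_1},\dots,x_{\alpha_n})$, define a bounded function on $I$ by
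$$D_\phi(i)=\phi^M\big(a_{\alpha_1}(i),\dots,a_{\alpha_n}(i)\big)-\phi^N\big(b_{\alpha_1}(i),\dots,b_{\alpha_n}(i)\big).$$
We claim that
$$\sup D_\phi\ge 0\qquad\text{for every formula }\phi.\tag{2}$$

We use induction on the number of free variables. If there are none, then $D_\phi=0$ because $M\equiv^p N$. Otherwise write $\phi=\phi(\bar x,x_\alpha)$, where $x_\alpha$ is the free variable of largest index. Let $\bar a,\bar b$ be the tuples of maps corresponding to the remaining free variables $\bar x$.

Suppose $\alpha$ is even. By changing only coordinate $\xi(\alpha)$ of $i$, we can give $b_\alpha(i)$ any value in $N$ while keeping $\bar a(i)$, $\bar b(i)$ and $a_\alpha(i)$ fixed. Therefore, with $\psi=\inf_{x_\alpha}\phi$,
$$\sup D_\phi=\sup_i\Big[\phi^M(\bar a(i),a_\alpha(i))-\inf_{y\in N}\phi^N(\bar b(i),y)\Big]\ \ge\ \sup D_\psi .$$
If $\alpha$ is odd, it is $a_\alpha(i)$ that can be varied freely. With $\psi=\sup_{x_\alpha}\phi$,
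$$\sup D_\phi=\sup_i\Big[\sup_{y\in M}\phi^M(\bar a(i),y)-\phi^N(\bar b(i),b_\alpha(i))\Big]\ \ge\ \sup D_\psi .$$
In both cases $\psi$ has fewer free variables than $\phi$, so $\sup D_\psi\ge0$. This proves (2).

### Step 4. The charge and the isomorphism

Since $D_{r\phi+\psi}=rD_\phi+D_\psi$, the functions $D_\phi$ form a linear subspace of $\ell^\infty(I)$. By (2), the zero functional on this subspace is bounded above by the sublinear functional $f\mapsto\sup f$. Hahn–Banach gives a linear functional $E$ on $\ell^\infty(I)$ that vanishes on every $D_\phi$ and satisfies $E(f)\le\sup f$. Applying this bound also to $-f$ gives
$$\inf f\le E(f)\le\sup f .$$
Hence $\mu(X)=E(1_X)$ is a probability charge on $\mathscr A$. The functional $E$ agrees with $\int\cdot\,d\mu$ on $\mathscr A$-simple functions, and so, by uniform approximation, on all bounded measurable functions. Thus $E(D_\phi)=0$ says that
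$$\int\phi^M(\bar a(i))\,d\mu=\int\phi^N(\bar b(i))\,d\mu\tag{3}$$
for every formula $\phi(\bar x)$ and the corresponding tuples $\bar a,\bar b$.

Define $\Phi:M^\mu\to N^\mu$ by $\Phi([a_\alpha])=[b_\alpha]$ for $\alpha<\lambda$.

- By (3) for $d(x_\alpha,x_\beta)^p$, the map $\Phi$ is well defined and isometric. It is defined everywhere and onto, because the lists contain all measurable maps.
- By (3) for $R(\bar x)$, it preserves each relation $R$.
- Given a function symbol $F$ and a tuple $\bar a$, choose $\beta$ with $a_\beta=F^M\circ\bar a$. For the formula $d(F(\bar x),x_\beta)^p$, the left side of (3) is zero. Hence $F([\bar b])=[b_\beta]=\Phi(F([\bar a]))$.

So $\Phi$ is an isomorphism. $\square$

## 4. Proof of Theorem 2

For an ultracharge, all maps on the index set must be paired. We shrink $I$ to a subset $J$ that carries at most $\lambda$ maps into $M$ or $N$, and we choose the coordinates $\xi(\alpha)$ with more care. The combinatorics is adapted from Shelah [9].

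Keep $\kappa$, $\lambda$ and $I$ as above, and put $K=M\times N$. A *condition* is a partial function from $\lambda$ to $K$ whose domain has size at most $\kappa$. The first fact is due to Engelking and Karłowicz [5]; we include its proof.

**(a)** *There is a set $J\subseteq I$ with $|J|\le2^\kappa$ such that every condition has an extension in $J$.*

*Proof.* Identify $\lambda$ with $P(T)$, where $|T|=2^\kappa$, and fix $k_0\in K$. Consider the pairs $(s,h)$ in which $s\subseteq T$, $h$ is a partial function from $P(s)$ to $K$, and $|s|,|\operatorname{dom}h|\le\kappa$. There are at most $(2^\kappa)^\kappa=2^\kappa$ such pairs. Put $i_{s,h}(\xi)=h(\xi\cap s)$ when this is defined, and $i_{s,h}(\xi)=k_0$ otherwise. Let $J$ be the set of all $i_{s,h}$.

Given a condition $q$, form $s$ by choosing a point in the symmetric difference of each two distinct members of $\operatorname{dom}q$. The sets $\xi\cap s$, for $\xi\in\operatorname{dom}q$, are then distinct. Setting $h(\xi\cap s)=q(\xi)$ gives $i_{s,h}\supseteq q$. $\square$

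Call $X\subseteq J$ *large* if there is a condition $q$, called a *witness*, such that every condition extending $q$ has an extension in $X$. Large sets are nonempty, supersets of large sets are large, and $J$ is large by (a).

**(b)** *If $\bigcup_{\gamma<\kappa}X_\gamma$ is large, then some $X_\gamma$ is large.*

*Proof.* Let $q$ be a witness for the union, and suppose that no $X_\gamma$ is large. Recursively choose conditions $q_\gamma\supseteq q\cup\bigcup_{\delta<\gamma}q_\delta$ such that $q_\gamma$ has no extension in $X_\gamma$. Then $\bigcup_{\gamma<\kappa}q_\gamma$ is a condition that extends $q$ and has no extension in $\bigcup_\gamma X_\gamma$. This is a contradiction. $\square$

**(c)** *If $q$ is a witness for $X$, $\xi\notin\operatorname{dom}q$ and $k\in K$, then $\{i\in X:i(\xi)=k\}$ is large.*

*Proof.* The condition $q\cup\{(\xi,k)\}$ is a witness. $\square$

**The pairing.** There are at most $\kappa^{2^\kappa}=\lambda$ maps from $J$ into $M$ or $N$. List all of them as in Step 2, and define $\mathcal F_\alpha$ as there.

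At stage $\alpha$, call a finite intersection of fibres of maps in $\mathcal F_\alpha$ a *cell*. There are at most $\max(\kappa,|\alpha|)$ cells. Choose a witness for each large cell. The domains of these witnesses cover at most $\max(\kappa,|\alpha|)<\lambda$ coordinates, so we can choose $\xi(\alpha)$ outside all of them. Define the missing partner by (1), restricted to $J$.

**The inequality.** Define $D_\phi$ on $J$ as in Step 3, and fix $\varepsilon>0$. We show by induction on the number of free variables that
$$X_\phi=\{i\in J:D_\phi(i)>-\varepsilon\}$$
is large. For a sentence, $X_\phi=J$. Otherwise take $\alpha$, $\bar a$, $\bar b$ and $\psi$ as in Step 3.

By induction, $X_\psi$ is large. Membership in $X_\psi$ depends only on the values of $\bar a$ and $\bar b$. So $X_\psi$ is a union of at most $\kappa$ cells of stage $\alpha$, on each of which $\bar a$, $\bar b$ and the map listed at $\alpha$ are constant. By (b), one such cell $C$ is large. Let $\bar m,\bar n$ be the values of $\bar a,\bar b$ on $C$, so that
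$$\psi^M(\bar m)-\psi^N(\bar n)>-\varepsilon .$$

If $\alpha$ is even, let $m$ be the value of $a_\alpha$ on $C$. Since $\psi=\inf_{x_\alpha}\phi$, there is $n\in N$ with
$$\phi^M(\bar m,m)-\phi^N(\bar n,n)>-\varepsilon.\tag{4}$$
If $\alpha$ is odd, let $n$ be the value of $b_\alpha$ on $C$. Since $\psi=\sup_{x_\alpha}\phi$, there is $m\in M$ satisfying (4).

By (c) and the choice of $\xi(\alpha)$, the set $\{i\in C:i(\xi(\alpha))=(m,n)\}$ is large. On this set $a_\alpha=m$ and $b_\alpha=n$, so by (4) it is contained in $X_\phi$. This completes the induction.

In particular, $X_\phi$ is nonempty for every $\varepsilon>0$, so (2) holds on $J$. Step 4 now applies verbatim with $(J,P(J))$ in place of $(I,\mathscr A)$. It gives an ultracharge $\mu$ on $J$ with $M^\mu\cong N^\mu$. $\square$

## References

[1] S.-M. Bagheri, *The isomorphism theorem for linear fragments of continuous logic*, Math. Log. Quart. 67 (2021); arXiv:1910.00776. Theorem numbers refer to the arXiv version.

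[2] S.-M. Bagheri, *Affine logic with the integration operator*, arXiv:2602.19056 (2026).

[3] I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, *Model theory for metric structures*, in: Model Theory with Applications to Algebra and Analysis, vol. 2, London Math. Soc. Lecture Note Ser. 350, Cambridge University Press, 2008, 315–427.

[4] I. Ben Yaacov, T. Ibarlucía and T. Tsankov, *Extremal models and direct integrals in affine logic*, arXiv:2407.13344 (2024).

[5] R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965), 275–285.

[6] H. J. Keisler, *Ultraproducts and elementary classes*, Indag. Math. 23 (1961), 477–495.

[7] H. J. Keisler, *Limit ultrapowers*, Trans. Amer. Math. Soc. 107 (1963), 382–408.

[8] R. Mansfield, *The theory of Boolean ultrapowers*, Ann. Math. Logic 2 (1971), 297–323.

[9] S. Shelah, *Every two elementarily equivalent models have isomorphic ultrapowers*, Israel J. Math. 10 (1971), 224–233.
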